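\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\nxt}{next}

\title{A Subquadratic Algorithm for Stable Matching\\ with Two Lists per Side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stable matching among $n$ men and $n$ women when each side uses at most two distinct preference lists. Such a market has a description of linear size, and K\"unnemann, Moeller, Paturi and Schneider asked whether a stable matching can be found in subquadratic time. We show that it can. Our algorithm is deterministic, runs in time $\tilde O(n^{15/8})$, and returns exactly the man-optimal or the woman-optimal stable matching. The four lists are arbitrary. The proof rests on a separation property of rotations in these markets. The question remains open for three or more lists.
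\end{abstract}

\section{Introduction}

The deferred acceptance algorithm of Gale and Shapley \cite{GS} finds a stable matching in time $O(n^2)$, and for unrestricted preferences this cannot be improved \cite{NH,GNOR}. These lower bounds say nothing about markets with short descriptions. A basic example is the \emph{$d$-list model} of Bhatnagar, Greenberg and Randall \cite{BGR}, in which the members of each side choose their preferences from $d$ common lists.

K\"unnemann, Moeller, Paturi and Schneider \cite{KMPS} studied running times in this model and in the more general attribute model. They verify a matching in the $d$-list model in time $O(dn)$. Their algorithms for \emph{finding} a stable matching need more structure: either there are few kinds of participants, or one side uses only a single list and its reverse. They exhibit 2-list markets on which greedy methods fail, and they single out the 2-list case as the first open problem to attack. To our knowledge no $O(n^{2-\varepsilon})$ algorithm has been given since. We provide one.

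Two lists already rule out walking through the stable matchings step by step. Take classes of men $X_0,X_2$ and of women $X_1,X_3$, each of size $n/2$ and with a fixed internal order. Let $X_i$ rank all of $X_{i+1}$ before all of $X_{i-1}$, with indices modulo 4. Fix $q$. For even $i$, match the first $q$ men of $X_i$ in order to the last $q$ women of $X_{i+1}$, and the other men in order to the first women of $X_{i-1}$. Every $q$ gives a stable matching, and together these contain $\Omega(n^2)$ pairs. A fast algorithm must therefore skip most of the intermediate matchings.

Our algorithm guesses roughly where everyone is matched and then corrects the guess. The correction is the difficult part. An approximate solution has unmatched men and unmatched women, whose proposals push the market in opposite directions, and we cannot in general tell which of them push towards a stable matching. With two lists we can. Every rotation winds around the cycle $X_0,X_1,X_2,X_3$, and as a result it separates the top of the lists from the bottom. If the lowest unmatched participant of the appropriate side always proposes, then almost all movement is towards the woman-optimal matching. A short run of this process improves many parts of the guess at once.

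Several other restricted markets have been studied. A master list on one side forces a unique stable matching \cite{IMS}. Mamano et al.\ \cite{Mamano} give a subquadratic algorithm for narcissistic attribute preferences by repeatedly matching mutual first choices. Cheng and Rosenbaum \cite{CR} show that two lists on one side, with the other side unrestricted, realize every rotation poset. The conditional lower bounds of \cite{KMPS} need an unbounded number of attributes, as does their extension through the hardness of maximum inner product in superconstant dimension \cite{SXY}.

We use a number of known ideas. Rotations are due to Irving and Leather \cite{IL}, and we find them with a stack as Gusfield does \cite{Gusfield}. We also use the lattice operation on stable matchings \cite{GI}, the greedy matching of mutual first choices, and multiplicative weight updates \cite{LW}. Guessing the outcome of a long monotone process and then correcting it is the strategy of Friedrich and Levine \cite{FL} for growth models.

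\section{Summary of Results}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that finds the woman-optimal stable matching in the 2-list model in time $\tilde O(n^{15/8})$.
\end{theorem}

By symmetry the same holds for the man-optimal matching. Comparing the two decides whether the stable matching is unique and identifies the pairs that belong to every stable matching.

Section \ref{sec:layers} computes an approximate solution in time $\tilde O(n^2/k)$, with $k$ exceptional men, for a market in which each participant truncates his or her list. Section \ref{sec:separation} proves the separation property. Section \ref{sec:descent} uses it to analyze the correction process, which we call \emph{descent}. Section \ref{sec:learning} combines these parts and proves Theorem \ref{thm:main}.

\section{Preliminaries}

There are $n$ men and $n$ women, divided into \emph{classes} $X_0,X_1,X_2,X_3$. Indices of classes are taken modulo 4, and the even classes contain the men. All members of $X_i$ use the list $L_i$, a permutation of $X_{i-1}\cup X_{i+1}$. We write $r_i(b)$ for the position of $b$ in $L_i$, with 1 the best, and $r_a=r_i$ for $a\in X_i$. A perfect matching is \emph{stable} if no man and woman prefer each other to their partners. We work on a word RAM, and $\tilde O$ hides polylogarithmic factors.

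\begin{definition}
Let $V$ be a set of participants, by default all of them. Assign a \emph{pointer} $t_a\in\{1,\dots,n+1\}$ to each $a\in V$. We say that $a$ has \emph{passed} $b$ if $r_a(b)<t_a$. The vector $t$ is a \emph{state} on $V$ if no man and woman in $V$ have passed each other. A man $m$ and a woman $w$ in $V$ are \emph{matched} in $t$ if $t_m=r_m(w)$ and $t_w=r_w(m)$. A participant with pointer $n+1$ is \emph{exhausted}.
\end{definition}

Positions always refer to the full lists, so the restriction of a state to a subset is a state. On the whole market, a state has equally many unmatched men and women, and the states with nobody unmatched are the stable matchings. We write $s\le t$ if $s_m\le t_m$ for all men and $s_w\ge t_w$ for all women. A participant $a$ \emph{crosses} position $x$ between $s$ and $t$ if exactly one of $s_a,t_a$ is at most $x$.

For a man $m$, let $\nxt_t(m)$ be the first woman $w\in V$ on his list, other than his partner, such that $r_m(w)\ge t_m$ and $r_w(m)\le t_w$. If there is none, we set $\nxt_t(m)=\bot$ and $r_m(\bot)=n+1$.

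Consider distinct men $m_1,\dots,m_\ell$ with $w_j=\nxt_t(m_j)$, where $m_{j+1}$ is the partner of $w_j$ for $j<\ell$. This sequence is a \emph{rotation} if $m_1$ is the partner of $w_\ell$. It is a \emph{chain} if $m_1$ is unmatched and $w_\ell$ is not the partner of any $m_j$; here $w_\ell=\bot$ is allowed. To \emph{execute} a rotation or chain, we set the pointer of $m_j$ to $r_{m_j}(w_j)$ and, if $w_j\ne\bot$, the pointer of $w_j$ to $r_{w_j}(m_j)$. All these notions have mirror images with the sexes exchanged.

Let $\mu^*$ be the woman-optimal stable matching and $t^*$ its state. We use two standard facts \cite{GI}: every stable matching $t$ satisfies $t\le t^*$, and $t^*$ is the only stable matching without a rotation.

\begin{lemma}\label{lem:step}
Executing a rotation or chain in $t$ gives a state $t'\ge t$ in which all previously matched women are still matched. For all $i$ and $x$, at most three members of $X_i$ cross $x$ between $t$ and $t'$.
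\end{lemma}
\begin{proof}
The women's pointers do not increase. A man newly passes only his old partner and women who have not passed him, so $t'$ is a state. The old partner of every $m_j$ is one of $w_1,\dots,w_\ell$, so she remains matched.

Let $X_i$ be a class of men. At most one unmatched man moves. Suppose that matched men $m,m'\in X_i$ both cross $x$, that their old partners $w,w'$ belong to one class, and that $t_m<t_{m'}\le x$. Since $m'$ has passed $w$, she prefers $m$ to $m'$, and so does $w'$. Then $\nxt_t(m)$ is $w'$ or better, and $m$ does not cross $x$. This contradiction leaves at most two matched men.

Let $X_i$ be a class of women. Suppose that $w,w'\in X_i$ both cross $x$, that their new partners $m,m'$ belong to one class, and that $r_i(m)<r_i(m')\le x$. In $t'$ the woman $w'$ has passed $m$, so he prefers $w$ to $w'$, and so does $m'$. In $t$ the woman $w$ has passed $m'$, so $\nxt_t(m')$ is $w$ or better. This contradicts $\nxt_t(m')=w'$.
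\end{proof}

\begin{lemma}\label{lem:interval}
Let $S\le T$ be states on $V$. Suppose that all of $V$ is matched in $T$ and that $u$ men are unmatched in $S$. Then at least one of the following holds.
\begin{enumerate}
\item A rotation leads from a state $R$ to a state $R'$ with $S\le R\le R'\le T$.
\item For all $i$ and $x$, at most $3u$ members of $X_i\cap V$ cross $x$ between $S$ and $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S\le R\le T$. Call a man \emph{active} if he is not matched in $R$ to his $T$-partner. If $m$ is active, his $T$-partner is a candidate for $\nxt_R(m)$. Hence $w=\nxt_R(m)$ is a woman with $r_m(w)\le T_m$. She is either his $T$-partner or has been passed by him in $T$, so $T_w\le r_w(m)$. If she has an $R$-partner, she prefers $m$ to him, so that man is active too.

Start at an unmatched man if there is one, and otherwise at any active man. Repeatedly go to the partner of $\nxt_R$. We find either a rotation or a chain ending at an unmatched woman; note that $V$ has equally many unmatched men and women. Executing it gives a state that is at most $T$. Begin with $R=S$ and repeat. If no rotation appears, then every step reduces the number of unmatched men by one, and after $u$ steps nobody is active. We have then reached $T$, and Lemma \ref{lem:step} gives the second alternative.
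\end{proof}

\section{Finding Stable Matchings}

\subsection{Layered Markets}\label{sec:layers}

The classes of a 2-list market form a cycle. If they form a path instead, a greedy algorithm works. Consider finitely many \emph{layers} $Y_\lambda$, indexed by consecutive integers, where $Y_\lambda$ consists of copies of distinct members of $X_{\lambda\bmod 4}$. The layer $Y_\lambda$ \emph{selects} the member of $Y_{\lambda-1}\cup Y_{\lambda+1}$ who comes first in $L_{\lambda\bmod 4}$.

\begin{lemma}\label{lem:mutual}
Suppose that some layer is nonempty and that every nonempty layer has a nonempty neighbor. Then there are $a\in Y_\lambda$ and $b\in Y_{\lambda+1}$ such that $Y_\lambda$ selects $b$ and $Y_{\lambda+1}$ selects $a$.
\end{lemma}
\begin{proof}
The nonempty layer of smallest index selects from its successor. Move to successors until a layer selects from its predecessor.
\end{proof}

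We obtain approximate solutions by unrolling the cycle. Given \emph{limits} $\tau_a\in\{1,\dots,n+1\}$, call a pair $(m,w)$ \emph{allowed} if $r_m(w)<\tau_m$ and $r_w(m)<\tau_w$.

\begin{lemma}\label{lem:approx}
Given limits $\tau$ and $1\le k\le n$, in time $\tilde O(n^2/k)$ we can compute a matching $\beta$ of allowed pairs, a state $t$, and a set $F$ of at most $k$ men not covered by $\beta$, such that
\begin{enumerate}
\item every pair of $\beta$ is matched in $t$, and
\item every participant $a\notin F$ not covered by $\beta$ has $t_a=\tau_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D=\lceil n/k\rceil$. For $1\le\lambda\le 4D+1$, let $Y_\lambda$ be a copy of the whole class $X_{\lambda\bmod4}$. Every man has $D$ copies and every woman at most $D+1$. Every copy of a man is in a layer adjacent to exactly one copy of each woman.

Each layer keeps a cursor at the position of the remaining copy that it selects, or at $n+1$ if there is none. We discard a copy of $a$ as soon as its layer's cursor is at least $\tau_a$. When nothing can be discarded and copies remain, we match and remove a pair given by Lemma \ref{lem:mutual}. This pair is allowed. Cursors only move forward, and a removal affects only the cursors of the two adjacent layers. With queues of pending discards and of mutually selecting layers, the process takes time $\tilde O(nD)$.

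No allowed pair of copies in adjacent layers blocks the result. Indeed, the first of the two to be removed was not discarded, and it received a partner at least as good as the other. Consequently:
\begin{quote}
($*$) If $(m,w)$ is allowed and some copy of $m$ is unmatched or has a partner worse than $w$, then some copy of $w$ has a partner better than $m$.
\end{quote}

For each woman $w$ with a matched copy, let $\beta(w)$ be the best man matched to any of her copies. By ($*$), no man is assigned to two women, and a man with an unmatched copy is assigned to nobody. Let $F$ consist of the men not covered by $\beta$ whose copies are all matched. Counting matched copies on both sides gives $D(|\beta|+|F|)\le(D+1)|\beta|$. Hence $|F|\le n/D\le k$.

Let the pairs of $\beta$ point at each other, set $t_m=1$ for $m\in F$, and set $t_a=\tau_a$ for everyone else. Suppose that $m$ and $w$ have passed each other. Then $(m,w)$ is allowed and $m\notin F$, so ($*$) gives $t_w<r_w(m)$, a contradiction. Thus $t$ is a state.
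\end{proof}

\subsection{Rotations Separate the Market}\label{sec:separation}

Fix a rotation in a state on any set of participants, and let $Z$ be the set of its men and women. It determines two disjoint perfect matchings of $Z$, one before and one after execution. Their union is a single cycle, and neither has a blocking pair inside $Z$. We say that $z\in Z$ \emph{wants} $c\notin Z$ if $z$ prefers $c$ to at least one of its two partners on the cycle.

\begin{lemma}\label{lem:separation}
There is no walk $c_0,\dots,c_\ell$ of participants outside $Z$, with $\ell\ge0$ and alternating sexes, that has all of the following properties.
\begin{enumerate}
\item[(a)] One of the two lists containing $c_0$ puts $c_0$ before all members of $Z$ on that list.
\item[(b)] If $z\in Z$ wants $c_j$, then $c_j$ prefers each of its neighbors on the walk to $z$.
\item[(c)] Nobody in $Z$ wants $c_\ell$.
\end{enumerate}
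\end{lemma}
\begin{proof}
Orient the cycle. Give an arc the sign $+1$ if it goes from some $X_i$ to $X_{i+1}$, and $-1$ otherwise. Every class is entered as often as it is left. Therefore the sum $\omega$ of the signs of the arcs between $X_i$ and $X_{i+1}$ does not depend on $i$.

We first show that $\omega\ne0$. Otherwise the signs around the cycle sum to zero, and their partial sums arrange $Z$ in layers so that every arc joins adjacent layers. The two participants given by Lemma \ref{lem:mutual} are not partners in at least one of the two matchings. They block that matching, which is impossible.

Suppose now that the walk exists. Let $c\in X_i\setminus Z$ and $j\in\{i-1,i+1\}$. An arc with ends $b\in X_i$ and $a\in X_j$ is \emph{above} $c$ if $r_j(b)<r_j(c)$. If it is not above $c$, then $a$ wants $c$. Let $\Phi(c,j)$ be the sum of the signs of the arcs between $X_i$ and $X_j$ that are above $c$. For neighbors $c\in X_i$ and $c'\in X_j$ on the walk, we make two observations.

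First, $\Phi(c,j)=\Phi(c',i)$. If an arc with ends $b\in X_i$ and $a\in X_j$ is not above $c$, then (b) gives $r_i(c')<r_i(a)$, so it is not above $c'$. The converse is symmetric. Call the common value the \emph{value} of the step $cc'$.

Second, let $b\in Z\cap X_i$ have one partner $a'$ in $X_j$ and its other partner $a$ in the other adjacent class. If the arc between $b$ and $a$ is not above $c$, then neither is the arc between $b$ and $a'$. Indeed, $a$ wants $c$, so $c$ prefers $c'$ to $a$. Since $b$ uses the same list as $c$, it wants $c'$. By (b), $r_j(c)<r_j(b)$.

A member of $Z\cap X_i$ with both partners in one class has two arcs of opposite signs, and contributes zero to both $\Phi(c,i-1)$ and $\Phi(c,i+1)$. Any other member has two arcs of equal sign. If the two neighbors of $c$ on the walk belong to different classes, the second observation applies in both directions and gives $\Phi(c,i-1)=\Phi(c,i+1)$. Thus all steps have the same value.

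By (a), there is a class adjacent to that of $c_0$ such that no arc between the two classes is above $c_0$. The first step therefore has value zero: directly if $c_1$ is in that class, and by the second observation otherwise. By (c), all arcs at the class of $c_\ell$ are above $c_\ell$, so the last step has value $\omega$. If $\ell=0$, the same two facts give $\omega=0$ directly. In both cases we have a contradiction.
\end{proof}

Order the participants of each sex by $\min\{r_{i-1}(a),r_{i+1}(a)\}$, where $a\in X_i$, and break ties in a fixed way. We call earlier participants \emph{higher} and later ones \emph{lower}. A man who is higher than all men of $Z$ satisfies (a).

The next lemma is the center of the proof. It says that when the unmatched men stay higher than the men who move, the market can hardly overshoot its target.

\begin{lemma}\label{lem:overshoot}
Let $s\le t$ be states with at most $u$ unmatched men each, and let $\mu^\circ$ be a stable matching with state $t^\circ$. Suppose that
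\begin{enumerate}
\item[(i)] every man unmatched in $t$ is higher than every man $m$ with $s_m<t_m$, and
\item[(ii)] either some woman is exhausted in $t$, or no man is exhausted in $t$ and $\mu^\circ=\mu^*$.
\end{enumerate}
Then for all $i$ and $x$, at most $7u$ members of $X_i$ cross $x$ between $s$ and $t$ but not between $s$ and $t^\circ$.
\end{lemma}
\begin{proof}
The \emph{join} of two states takes the larger pointer for each man and the smaller pointer for each woman. It is a state, since a man and a woman who pass each other in the join do so in one of the two states. A woman matched in both states is matched in the join to the better of her two partners, because in neither state has that man passed her.

Let $S$ be the join of $s$ and $t^\circ$, and let $T$ be the join of $t$ and $t^\circ$. Then $S\le T$, and each has at most $u$ unmatched participants of each sex. The participants we must count are those who cross $x$ between $S$ and $T$. Restrict both states to the set $V$ of participants matched in $T$. This removes at most $u$ members of $X_i$ and leaves at most $2u$ men unmatched in $S$. If the second alternative of Lemma \ref{lem:interval} holds, the count is at most $6u+u$.

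It remains to exclude a rotation from $R$ to $R'$ with $S\le R\le R'\le T$ on $V$. Let $Z$ be its set of participants. From the definition of the joins,
\begin{equation}\label{eq:ahead}
\max\{s_m,t^\circ_m\}\le R_m<R'_m\le t_m
\quad\text{and}\quad
t_w\le R'_w<R_w\le t^\circ_w
\qquad (m,w\in Z).
\end{equation}
We construct a walk forbidden by Lemma \ref{lem:separation}, working in the whole market.

For a man $m$, put $e_m=r_m(\nxt_{t^\circ}(m))>t^\circ_m$. By stability, every woman who prefers $m$ to her $\mu^\circ$-partner has position at least $e_m$ on his list. So by (\ref{eq:ahead}), if a woman $z\in Z$ wants $m$, then $r_m(z)\ge e_m$. If a man $z\in Z$ wants $w$, then he has passed her in $t$, so $r_w(z)\ge t_w$.

Call a pair $(m,w)$ \emph{clear} if $r_m(w)\le e_m$ and $r_w(m)\le t_w$. By the previous paragraph, a walk outside $Z$ along clear pairs satisfies (b). It satisfies (c) if it ends at a man with $e_m=n+1$ or at a woman exhausted in $t$. By (i) and (\ref{eq:ahead}), it satisfies (a) if it starts at a man unmatched in $t$.

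Call a woman \emph{ahead} if $t_w<t^\circ_w$ and \emph{behind} if $t_w>t^\circ_w$. All women of $Z$ are ahead.

\medskip\noindent\emph{Claim.} Let $w$ be behind. Suppose that she is unmatched in $t$, or that her $t$-partner's $\mu^\circ$-partner is not behind. Then a walk outside $Z$ along clear pairs leads from a man unmatched in $t$ to $w$.
\medskip

To prove the claim, let $m=\mu^\circ(w)$. Since $w$ has passed $m$ in $t$, we have $t_m\le t^\circ_m$. Hence $m\notin Z$, and $(m,w)$ is clear. If $m$ has a $t$-partner $w'$, he prefers her to $w$. By stability of $\mu^\circ$ she is behind, and $(m,w')$ is clear. Repeat with $w'$. This traces an alternating path of two matchings. The hypothesis on $w$ prevents it from closing into a cycle, so it ends at a man unmatched in $t$. This proves the claim.

If some woman is exhausted in $t$, she is behind and unmatched, and the claim gives the forbidden walk.

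Otherwise $\mu^\circ=\mu^*$ and no man is exhausted in $t$. Take a woman $w_0\in Z$, and define $m_j=\mu^\circ(w_j)$ and $w_{j+1}=\nxt_{t^\circ}(m_j)$. Since $t^*$ has no rotation, $w_{q+1}=\bot$ for some $q$. Let $p\le q$ be the last index for which $w_p$ is ahead.

For $p\le j<q$, the woman $w_{j+1}$ is not ahead. Thus she is outside $Z$, she has passed $m_j$ in $t$, and both $(m_j,w_{j+1})$ and $(m_{j+1},w_{j+1})$ are clear. In particular $t_{m_j}\le e_{m_j}$, and $m_j$ is not matched to $w_{j+1}$ in $t$. Also $t_{m_q}\le n<e_{m_q}$.

None of $m_p,\dots,m_q$ is in $Z$. If $m_j$ were, his $R'$-partner $z$ would prefer him to her $\mu^\circ$-partner. This would give $e_{m_j}\le r_{m_j}(z)\le t_{m_j}\le e_{m_j}$ and hence $z=w_{j+1}$, whereas $w_{j+1}\notin Z$.

So $m_p,w_{p+1},m_{p+1},\dots,m_q$ is a walk outside $Z$ along clear pairs, and $e_{m_q}=n+1$. If $m_p$ is unmatched in $t$, this is the forbidden walk. Otherwise let $w$ be his $t$-partner. Then $r_{m_p}(w)<e_{m_p}$, so $w$ does not prefer $m_p$ to her $\mu^\circ$-partner. Moreover $w\ne w_p$, since $w_p$ is ahead. Thus $w$ is behind and $(m_p,w)$ is clear. The claim applies to $w$ and supplies the beginning of the forbidden walk.
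\end{proof}

\subsection{Descent}\label{sec:descent}

Algorithm \ref{alg:insert} lets the lowest unmatched man propose. It stops as soon as the proposals would displace a man higher than he is. The mirror image of this procedure inserts a woman.

\begin{algorithm}[H]
Let $p$ be the lowest unmatched man, and initialize a stack with $p$.\\
\While{true}{
  Let $m$ be the last man on the stack and $w\gets\nxt_t(m)$.\\
  \uIf{$w=\bot$, or $w$ is unmatched, or the partner of $w$ is higher than $p$}{
    Execute the stack as a chain and \Return.
  }
  \uElseIf{the partner of $w$ is on the stack}{
    Execute the rotation formed by him and the men after him, and pop them.
  }
  \Else{Push the partner of $w$.}
}
\caption{Insert a Man}\label{alg:insert}
\end{algorithm}

The stack remains valid after a rotation. For each remaining man except the last, $\nxt_t$ is a woman outside the rotation. Her pointer is unchanged and the other women's pointers have not increased, so she is still his next woman.

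Starting from a state $t^0$, \emph{descent} runs the following phases as long as someone is unmatched.
\begin{itemize}
\item If no man is exhausted, a \emph{men's phase} inserts men until some man is exhausted or everyone is matched.
\item If some man is exhausted, a \emph{women's phase} inserts women until no man is exhausted.
\end{itemize}
In a women's phase no woman has passed an exhausted man, so no woman becomes exhausted. The phase ends with a chain that matches the last exhausted man.

When everyone is matched, a \emph{final phase} executes the remaining rotations. It uses the same stack, started at any unlabeled man whenever it is empty. If $w=\bot$ or the partner of $w$ is labeled, it labels all men on the stack and empties it. Otherwise it pushes or executes a rotation as above. Labeled men and their partners never move again, and following $\nxt_t$ from a labeled man always leads to $\bot$. When all men are labeled there is no rotation, so the state is $t^*$.

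The \emph{total increase} of a run is the sum of all increases of pointers in it; decreases are not subtracted. A crossing of $x$ by $a$ during one execution is \emph{wrong} if it leaves the pointer of $a$ on the other side of $x$ from $t^*_a$.

\begin{lemma}\label{lem:descent}
Let $t^0$ have at most $u$ unmatched men, where $u\ge1$, and put $E=(2u+1)(7u+3)$. Run descent until it reaches its end or its total increase is at least $B$. This takes time $\tilde O(B+un)$. For all $i$ and $x$, the members of $X_i$ make at most $E$ wrong crossings of $x$.
\end{lemma}
\begin{proof}
The number of unmatched men never increases, and every completed women's phase reduces it. So there are at most $2u+1$ phases before the final one.

Consider a men's phase. Until a man is exhausted, every unmatched man is higher than every man who has taken part in a rotation or chain of this phase. This is initially vacuous. A rotation preserves it, since the men of the rotation are lower than $p$. A chain that does not end in $\bot$ also preserves it: afterwards all unmatched men are higher than $p$, and $p$ is higher than the rest of the chain and all who moved earlier.

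Apply Lemma \ref{lem:overshoot} with $\mu^\circ=\mu^*$ to the first state of the phase and the state just before its last execution. Pointers are monotone within a phase, so there are at most $7u$ wrong crossings of $x$ by $X_i$ up to that point. The last execution adds at most three, by Lemma \ref{lem:step}. For a women's phase, exchange the sexes and use the first alternative of (ii), which holds for any stable matching. The final phase makes no wrong crossings, since it moves monotonically through states that are at most $t^*$. This proves the bound $E$.

For each pair of adjacent classes $X_i,X_j$, store the pointers of the members of $X_j$, in the order of $L_i$, in a tree that maintains subtree maxima. For $a\in X_i$, the first such member after a given position whose pointer is at least $r_j(a)$ can be found in time $O(\log n)$. This implements $\nxt_t$. Heaps give the lowest unmatched participants.

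Apart from $O(n)$ entries that are labeled or remain at the interruption, every stack entry takes part in an execution. Its pointer then increases, unless it is the first entry of a chain. The first entries of the chains in one phase are successively higher, so a phase has at most $n$ chains. There are therefore $O(B+un)$ stack entries in total, each costing $O(\log n)$ time.
\end{proof}

We next show that a long run makes progress at many places. Put $\Delta=4E+2u$, and call the positive multiples of $\Delta$ up to $n$ \emph{marks}. Let $N_i(x)$ consist of the $a\in X_i$ with $t^0_a\le x$ whose pointer exceeds $x$ at some time in the run. For a mark $x$, call $(i,x)$ \emph{heavy} if $|N_i(x)|>2E+u$.

\begin{lemma}\label{lem:heavy}
At most $E$ members $a$ of $N_i(x)$ have $t^*_a\le x$. If the total increase is at least $9n\Delta$, then there are at least $\sqrt{n/\Delta}$ heavy pairs.
\end{lemma}
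\begin{proof}
Each member of $N_i(x)$ with $t^*_a\le x$ makes a wrong crossing. This gives the first assertion.

Let $I_i(x)$ count the crossings of $x$ by members of $X_i$ in which the pointer increases. The total increase is $\sum_i\sum_{x=1}^n I_i(x)$. Each such crossing is wrong, or is the first crossing of $x$ by a member of $N_i(x)$, or follows a wrong crossing as the same participant's next crossing of $x$. Hence $I_i(x)\le|N_i(x)|+2E$.

Let $y\le x$. Every member of $N_i(x)\setminus N_i(y)$ has $y<t^0_a\le x$. Matched members of one class have distinct pointers, so $|N_i(x)|\le|N_i(y)|+(x-y)+u$. Choose $y$ to be the last mark at most $x$ for which $(i,y)$ is not heavy, or $y=0$ if there is none. Since $N_i(0)$ is empty, in both cases
\[
I_i(x)\le\Delta+(x-y).
\]
Let $H$ be the number of heavy pairs. Always $x-y<(H+1)\Delta$, and $x-y<\Delta$ for all but at most $H\Delta$ of the $4n$ pairs $(i,x)$. The total increase is thus at most $8n\Delta+H^2\Delta^2$, which proves the second assertion.
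\end{proof}

\subsection{Learning the Matching}\label{sec:learning}

Set $k=\lceil n^{3/8}\rceil$ and $u=2k$, and define $E$ and $\Delta$ as above. Then $\Delta=\Theta(k^2)$, and there are $K=\lfloor n/\Delta\rfloor$ marks. If $K=0$, then $n$ is bounded by a constant and we run deferred acceptance.

A \emph{coordinate} is a triple $\kappa=(i,x,j)$, where $x$ is a mark and $j\in\{i-1,i+1\}$. There are $8K$ coordinates. The \emph{cutoff} of $\kappa$ is
\[
f_\kappa=\max\{r_j(a): a\in X_i,\ \mu^*(a)\in X_j,\ t^*_a\le x\},
\]
with $f_\kappa=0$ if the set is empty. Two cutoffs determine which members of a class have passed a mark.

\begin{lemma}\label{lem:cutoff}
For $a\in X_i$ and a mark $x$, we have $t^*_a>x$ if and only if $r_j(a)>f_{(i,x,j)}$ for both values of $j$.
\end{lemma}
\begin{proof}
If $t^*_a\le x$, the inequality fails for the class of $\mu^*(a)$. Suppose that $t^*_a>x$ and $r_j(a)\le f_{(i,x,j)}$, and let $a'\ne a$ attain this cutoff. Then $a$ and $\mu^*(a')$ block $\mu^*$.
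\end{proof}

For each coordinate we keep a probability distribution $\pi_\kappa$ on $\{0,\dots,n\}$, initially uniform. Let $q_\kappa$ be the smallest value such that the values above it have total probability at most $1/10$. The values at least $q_\kappa$ then have total probability greater than $1/10$. In each round we act as though $f_\kappa\le q_\kappa$.

For $a\in X_i$, let $g_a$ be the largest mark $x$ such that $r_j(a)>q_{(i,x,j)}$ for both $j$, or zero if there is none. Our guess predicts $t^*_a>g_a$, and stability turns this prediction into limits for the other side:
\begin{equation}\label{eq:limits}
\tau_b=\min\{r_b(a): r_a(b)\le g_a\},
\end{equation}
with $\tau_b=n+1$ if the set is empty. If $\tau_b\le n$, let $a\in X_i$ attain the minimum. We say that $b$ \emph{blames} the two coordinates $(i,g_a,i\pm1)$.

\begin{algorithm}[H]
\While{true}{
  Compute the values $q_\kappa$ and the limits (\ref{eq:limits}).\\
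  Compute $\beta$, $t^0$ and $F$ by Lemma \ref{lem:approx}.\\
  Let $P$ be the men outside $F$ not covered by $\beta$, and $Q$ the women not covered by $\beta$.\\
  \eIf{$|P|\ge k$}{
    \For{each coordinate $\kappa$}{
      $\gamma_\kappa\gets|\{b\in P\cup Q: b\text{ blames }\kappa\}|\,/\,(2|P\cup Q|)$.\\
      Multiply $\pi_\kappa(y)$ by $1+\gamma_\kappa$ for all $y>q_\kappa$, and normalize.
    }
  }{
    Run descent from $t^0$ until it ends or its total increase is at least $9n\Delta$.\\
    \lIf{it ended}{\Return its matching.}
    \For{each heavy pair $(i,x)$}{
      Choose $\kappa=(i,x,j)$ such that more than $E$ members $a$ of $N_i(x)$ have $r_j(a)\le q_\kappa$.\\
      Set $\pi_\kappa(y)\gets0$ for all $y\ge q_\kappa$, and normalize.
    }
  }
}
\caption{Two-List Stable Matching}\label{alg:main}
\end{algorithm}

We measure progress by
\[
\Psi=\sum_\kappa\ln\frac1{\pi_\kappa(f_\kappa)},
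\]
which is nonnegative and initially equals $8K\ln(n+1)$.

\begin{lemma}\label{lem:many}
A round with $|P|\ge k$ decreases $\Psi$ by at least $1/100$.
\end{lemma}
\begin{proof}
Call $b\in P\cup Q$ \emph{mistaken} if $t^*_b\ge\tau_b$. Each $m_0\in P$ starts an alternating path $m_0,w_1,m_1,w_2,\dots$ with $w_{j+1}=\mu^*(m_j)$ and $m_j=\beta(w_j)$. These paths are disjoint and end in $Q$. We claim that each has a mistaken end.

Suppose that $m_0$ is not mistaken, so $t^*_{m_0}<\tau_{m_0}=t^0_{m_0}$. Whenever $t^*_{m_j}<t^0_{m_j}$, the man $m_j$ has passed $w_{j+1}$ in $t^0$, and hence $t^0_{w_{j+1}}\le t^*_{w_{j+1}}$. If $w_{j+1}\in Q$, she is mistaken. Otherwise she prefers $m_{j+1}$ to $m_j$, and stability of $\mu^*$ gives $t^*_{m_{j+1}}<t^0_{m_{j+1}}$. The claim follows by induction.

Let $b$ be mistaken, and let $a$ attain the minimum in (\ref{eq:limits}). If $t^*_a>g_a$, then $a$ has passed $b$ in $t^*$, so $t^*_b<r_b(a)=\tau_b$, a contradiction. Thus $t^*_a\le g_a$. By Lemma \ref{lem:cutoff}, one of the coordinates that $b$ blames has $f_\kappa>q_\kappa$.

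There are at least $|P|$ mistaken participants, and $|P\cup Q|=2|P|+|F|\le3|P|$. So the coordinates with $f_\kappa>q_\kappa$ have $\sum\gamma_\kappa\ge1/6$, while the sum over all coordinates is at most 1. The normalizing factor of $\pi_\kappa$ is at most $1+\gamma_\kappa/10$. Since $\gamma\ln2\le\ln(1+\gamma)\le\gamma$ on $[0,1]$, the decrease of $\Psi$ is at least $(\ln2)/6-1/10>1/100$.
\end{proof}

\begin{lemma}\label{lem:few}
In a round with $|P|<k$ that does not return, the required coordinates exist, and $\Psi$ decreases by at least $\frac1{10}\sqrt{n/\Delta}$.
\end{lemma}
\begin{proof}
Fewer than $u$ participants of each sex are not covered by $\beta$, so Lemmas \ref{lem:descent} and \ref{lem:heavy} apply. Let $(i,x)$ be heavy. More than $2E$ members $a$ of $N_i(x)$ have a partner $b$ in $\beta$. Such a pair is allowed, so $r_b(a)<\tau_b$, and (\ref{eq:limits}) gives $g_a<r_a(b)=t^0_a\le x$. By the definition of $g_a$, we have $r_j(a)\le q_{(i,x,j)}$ for at least one $j$. Some $j$ serves for more than $E$ of these members, so the required coordinate $\kappa$ exists.

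For any such $\kappa$, Lemma \ref{lem:heavy} shows that one of the members in question has $t^*_a>x$. Lemma \ref{lem:cutoff} then gives $f_\kappa<r_j(a)\le q_\kappa$. The update keeps $f_\kappa$ and removes more than a tenth of the probability, so it decreases $\Psi$ by at least $\ln(10/9)>1/10$. There are at least $\sqrt{n/\Delta}$ heavy pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Algorithm \ref{alg:main} returns only when descent ends, and the state is then $t^*$. By Lemmas \ref{lem:many} and \ref{lem:few} there are $O(K\log n)$ rounds, of which $O(\sqrt K\log n)$ run descent.

In each round, computing the $q_\kappa$ and $g_a$ and updating the distributions takes time $\tilde O(nK)$. The limits are suffix minima of the ranks, with each class sorted by $g_a$, and take time $\tilde O(n)$. Lemma \ref{lem:approx} takes time $\tilde O(n^2/k)$. A descent takes time $\tilde O(n\Delta)$. If we record the largest pointer of each participant, we obtain the sets $N_i(x)$ at all marks in time $O(nK)$. Since $\Delta=\Theta(n^{3/4})$ and $K=\Theta(n^{1/4})$, the total is
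\[
\tilde O\!\left(K\Bigl(nK+\frac{n^2}{k}\Bigr)+\sqrt K\,n\Delta\right)=\tilde O(n^{15/8}).
\]
The probabilities can be stored as floating-point numbers of $O(\log n)$ bits. Relative errors of $n^{-3}$ change each estimate for $\Psi$ by $o(1)$, and the constants in both lemmas leave room for this.
\end{proof}

\section{Conclusion and Open Problems}

With two lists per side, the exact outcome of deferred acceptance can be computed in strongly subquadratic time. We have not settled the natural general statement, that this is possible for every constant number of lists or attributes. Our proof uses twice the fact that the four classes form a single cycle. Lemma \ref{lem:approx} unrolls this cycle into a path with a small boundary, and Lemma \ref{lem:separation} counts how often a rotation winds around it. Neither argument applies once one side has a third list.

We also have no reason to think that the exponent $15/8$ is optimal. One visible loss is the bound $E=O(k^2)$ in Lemma \ref{lem:descent}, which charges $O(k)$ wrong crossings to each of $O(k)$ phases. A bound of $O(k)$ for the whole descent would give time $\tilde O(n^{9/5})$. Verification takes linear time \cite{KMPS}, and it remains open whether a stable matching in the 2-list model can be found in nearly linear time.

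\end{document}
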